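# Necessary and sufficient conditions for intrinsic ultracontractivity of domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aikawa, van den Berg and Masamune gave a sufficient condition for intrinsic ultracontractivity (IU) of a domain in a manifold with Ricci curvature bounded below and positive injectivity radius. We remove the hypothesis on the injectivity radius, strictly weaken their integral condition, and give an elliptic criterion that is necessary and sufficient for every domain. We deduce a capacitary characterization of IU for all planar domains of finite area, and a geometric characterization for all simply connected planar domains.

## 1. Introduction

Throughout, $M$ is a complete, connected, non-compact Riemannian manifold of dimension $n\ge2$ with $\operatorname{Ric}\ge-K$. Its measure is $\mu$, and $V(x,r)=\mu(B(x,r))$. For an open set $U$, let $p_U$, $P^U_t$, $G_U$ and $\lambda(U)$ be the Dirichlet heat kernel, the heat semigroup, the Green function (or operator), and the bottom of the spectrum.

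A domain $D\subset M$ is *intrinsically ultracontractive* (IU) [DS] if its Dirichlet Laplacian has no essential spectrum, $\lambda(D)>0$, and the positive ground state $\varphi$ satisfies, for every $t>0$ and some $0<c_t<C_t$,
$$c_t\varphi(x)\varphi(y)\le p_D(t,x,y)\le C_t\varphi(x)\varphi(y)\qquad(x,y\in D).$$

We always assume that $D$ has a Green function, which is necessary for IU. Fix $o\in D$ and put
$$g=G_D(\cdot,o),\qquad h=\min(g,1),\qquad U_\ell=\{x\in D:g(x)<e^{-\ell}\}\quad(\ell\ge0).$$
Fix $\eta\in(0,1)$. The *capacitary width* of an open set $U$ is
$$w(U)=\inf\Big\{r>0:\ \frac{\operatorname{Cap}_{B(x,2r)}(\overline B(x,r)\setminus U)}{\operatorname{Cap}_{B(x,2r)}(\overline B(x,r))}\ge\eta\ \text{ for all }x\in U\Big\}.$$
It is monotone under inclusion.

### Previous results

The best general criterion of this kind that I know is due to Aikawa [Ai] in $\mathbb R^n$ and to Aikawa, van den Berg and Masamune on manifolds.

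**Theorem** ([ABM, Theorem 1.5]). *Suppose that $M$ has positive injectivity radius. Then $D$ is IU if*
$$\lim_{R\to\infty}w(D\setminus\overline B(o,R))=0\tag{E}$$
*and, for some $\tau>0$,*
$$\int_0^\tau w(\{g<t\})^2\,\frac{dt}t<\infty.\tag{I}$$

The hypothesis on $M$ can be relaxed to $\inf_xV(x,1)>0$ [ABM, Remark 6.2]. Condition (E) is equivalent to the absence of essential spectrum [ABM, Theorem 1.4].

Geometric characterizations were known for special classes of domains. Bañuelos and Davis [BD] treated planar domains bounded by graphs, and Méndez-Hernández [MH] gave extensions. To my knowledge, none was known for all bounded planar domains or for all simply connected ones.

### New results

**Theorem 1.** *$D$ is IU if and only if (E) and the following condition hold.*

**(B)** *For every $A>0$ and all sufficiently large $\ell$, there is $f\in C^2(U_\ell)$ with*
$$\Delta f+A\ell f\le0\quad\text{and}\quad g\le f\le e^{\ell}g\qquad\text{on }U_\ell.$$

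*Moreover, every IU domain satisfies*
$$\lim_{t\to0}\,w(\{g<t\})^2\log\frac1t=0\tag{N}$$
*and*
$$\lim_{\ell\to\infty}m_\ell=0,\qquad m_\ell:=\sup_{x\in U_\ell}\frac1{g(x)}\int_{U_\ell}G_D(x,y)g(y)\,d\mu(y).\tag{L}$$

The next theorem replaces the sublevel sets in (I) by thin shells.

**Theorem 2.** *Suppose that for some $\tau>0$*
$$\int_0^\tau w(\{t<g<2t\})^2\,\frac{dt}t<\infty.\tag{S}$$
*Then $D$ is IU if and only if (E) and (N) hold.*

A lower integral suffices in (S), so measurability plays no role.

Condition (I) implies (S) by monotonicity. It also implies (N): the function $W(t)=w(\{g<t\})^2$ is nondecreasing, so $\frac12W(t)\log\frac1t\le\int_t^{\sqrt t}W(s)\,ds/s\to0$. Thus Theorem 2 contains the theorem of [ABM], with no assumption on the injectivity radius or on the volumes of unit balls. It is strictly stronger even for bounded domains in $\mathbb R^2$ (Section 7).

**Corollary 3.** *Let $n=2$, $\mu(D)<\infty$ and $\inf_{x\in D}V(x,1)>0$. Then $D$ is IU if and only if (N) holds. This applies to every bounded domain in the surface $M$, and to every domain of finite area in $\mathbb R^2$.*

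**Theorem 4.** *Suppose that, for some $\kappa$, the function $d_*(x,y)=h(x)h(y)/G_D(x,y)$ satisfies*
$$d_*(x,y)\le\kappa\,\big(d_*(x,z)+d_*(z,y)\big)\qquad(x,y,z\in D).\tag{Q}$$
*Then $D$ is IU if and only if (E), (N) and (L) hold.*

**Theorem 5.** *Let $D\subsetneq\mathbb R^2$ be any simply connected domain. Let $\rho$ be its hyperbolic distance (of curvature $-1$), and let $\delta(x)=\operatorname{dist}(x,\partial D)$. Then $D$ is IU if and only if*
$$\delta(x)^2\rho(o,x)\to0\quad\text{as }\rho(o,x)\to\infty\tag{H1}$$
*and*
$$\lim_{R\to\infty}\ \sup_\gamma\int_{\{\rho(o,x)>R\}}e^{-2\rho(x,\gamma)}\,d\mu(x)=0,\tag{H2}$$
*where $\gamma$ ranges over the hyperbolic geodesic rays from $o$. If $D$ has finite area, (H2) is automatic.*

For a completely general domain, the characterization in Theorem 1 is analytic. I do not claim a purely capacitary one in that generality.

**Sources of ideas.** The decomposition into level shells goes back to the lifetime estimates of Cranston and McConnell [CM] and Chung [Ch]. Condition (L) is a semismall perturbation condition, and its necessity is essentially known [Mu]. Condition (N) is a capacitary relative of the Rosen-type inequalities in [DS, Ci]. Integrals like the one in (H2) appear in the lifetime estimates of [GMV, BC]. Theorem 4 uses an estimate of Frazier, Nazarov and Verbitsky [FNV].

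## 2. Preliminaries

The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ denotes two-sided comparability. Let $X$ be the diffusion generated by $\Delta$, and let $\tau_U=\inf\{t\ge0:X_t\notin U\}$. Put
$$\theta(U)=\sup_x\mathbb E_x\tau_U=\|G_U1\|_\infty.$$
By the Markov property,
$$\|P_t^U1\|_\infty\le\tfrac12\quad\Longrightarrow\quad\theta(U)\le2t.\tag{2.1}$$

We use the following standard consequences of the Li–Yau estimate and of volume and Laplacian comparison. For $0<t,r\le1$ and $s,R>0$,
$$p_M(t,x,y)\le\frac C{V(x,\sqrt t)},\qquad \mathbb P_x(\tau_{B(x,r)}\le s)\le\frac{Cs}{r^2},\tag{2.2}$$
$$V(x,r)\ge cr^nV(x,1),\qquad V(x,1)\ge ce^{-Cd(o,x)},\qquad V(o,R)\le Ce^{CR}.\tag{2.3}$$

We quote five facts from [ABM], with the numbering of the arXiv version. Here $U$ is open, and the constants depend only on $K,n,\eta$.

- **(a)** $1/\lambda(U)\le\theta(U)$. If $w(U)<1$, then $\theta(U)\le Cw(U)^2$. (Lemma 3.1, or Schur's test, and Theorem 5.1.)
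- **(b)** $P_t^U1\le Ce^{-\lambda(U)t/4}$ for $0<t\le1$. (Formula (3.5).)
- **(c)** If $w(U)<1$, $x\in U$ and $r>0$, then $\mathbb P_x(\tau_{B(x,r)}<\tau_U)\le Ce^{-cr/w(U)}$. (Theorem 4.1.)
- **(d)** There is $\sigma\in(0,1)$ such that $\operatorname{Cap}_{B(x,2r)}\overline B(x,\sigma r)\ge\sqrt\eta\,\operatorname{Cap}_{B(x,2r)}\overline B(x,r)$ for all $x$ and all $r\le1$. (Lemma 5.3.)
- **(e)** If the equilibrium potential of a compact set $E$ in $B(x,2r)$ is at least $a$ on $\overline B(x,\sigma r)$, then $\operatorname{Cap}_{B(x,2r)}E\ge a\operatorname{Cap}_{B(x,2r)}\overline B(x,\sigma r)$. (Lemma 4.5(i).)

The next lemma is essentially [ABM, Theorem 1.6], but we need it without an a priori bound on $w(U)$.

**Lemma 6.** *There is $c_0>0$ such that, if one of $w(U)^2$, $\theta(U)$, $1/\lambda(U)$ is less than $c_0$, then all three are comparable, uniformly in $U$.*

*Proof.* By (b) and (2.1), $\theta(U)\le C/\lambda(U)$ when $\lambda(U)$ is large. In view of (a), it remains to prove $w(U)^2\le C\theta$ when $\theta=\theta(U)$ is small.

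Let $x\in U$, $r\le1$, $E=\overline B(x,r)\setminus U$ and $r'=(1-\sigma)r/2$. Start $X$ at $y\in B(x,r-r')$, and put $s=r\sqrt\theta$. The probability that $X$ leaves $B(x,2r)$ without meeting $E$ is at most
$$\mathbb P_y(\tau_U>s)+\mathbb P_y(\tau_{B(y,r')}\le s)\le\frac\theta s+\frac{Cs}{r^2}\le\frac{C'\sqrt\theta}r.$$
Take $r=C'\sqrt\theta/(1-\sqrt\eta)$, which is at most $1$ for small $\theta$. Then the equilibrium potential of $E$ is at least $\sqrt\eta$ on the open ball $B(x,r-r')\supset\overline B(x,\sigma r)$. Now (d) and (e) give $w(U)\le r$. ∎

In particular, (N) is equivalent to $\ell\,\theta(U_\ell)\to0$, and also to $\lambda(U_\ell)/\ell\to\infty$.

The functions $g$ and $h$ are positive and superharmonic in $D$. Hence $P_t^Dh\le h$ and
$$\mathbb P_x\big(X\text{ meets }\{g\ge s\}\text{ before }\tau_D\big)\le g(x)/s.\tag{2.4}$$
It follows that
$$\mathbb P_x(\tau_{U_\ell}<\tau_D)\le e^\ell h(x)\qquad(x\in D,\ \ell\ge0).\tag{2.5}$$
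If $U\subset D$ is open and $o\notin\overline U$, the strong Markov property gives
$$g(x)=\mathbb E_x[g(X_{\tau_U});\ \tau_U<\tau_D].\tag{2.6}$$
Fix a closed ball $B_0\subset D$ centred at $o$, of radius less than $1$. By (2.6), $g$ is bounded outside $B_0$, and
$$h(x)\le C\,\mathbb P_x(X\text{ meets }B_0\text{ before }\tau_D).\tag{2.7}$$

The following lemma takes the place of the hypothesis on the injectivity radius.

**Lemma 7.** *Assume (E). Then $h(x)\le C_ae^{-a\,d(o,x)}$ for every $a>0$. Consequently $h\in L^1(D)$, and $1/V(x,\sqrt t)\le C_th(x)^{-1/4}$ for $x\in D$ and $0<t\le1$.*

*Proof.* Let $U=D\setminus\overline B(o,R)$, with $R\ge1$ so large that $w(U)<1$. Let $x\in D$ satisfy $r:=d(o,x)-R-1>0$. A path in $D$ from $x$ to $B_0$ leaves $B(x,r)$ before it leaves $U$. So (2.7) and (c) give $h(x)\le Ce^{-cr/w(U)}$. By (E) we can choose $R$ with $c/w(U)\ge a$. The two consequences follow from (2.3). ∎

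## 3. Proof of Theorem 1

### IU implies (E), (B) and (L)

Condition (E) holds by [ABM, Theorem 1.4]. The lower bound in the definition of IU and the semigroup property give
$$p_D(1+s,x,o)\ge c_1e^{-\lambda(D)s}\varphi(x)\varphi(o).$$
Integrating in $s$ yields $\varphi\le Cg$. Since $g$ is bounded outside $B_0$, and $\varphi/h$ is bounded on $B_0$, we get $\varphi\le Ch$. The upper bound in the definition of IU now gives
$$p_D(t+s,x,y)\le C_te^{-\lambda(D)s}h(x)h(y)\qquad(t>0,\ s\ge0).\tag{3.1}$$
By Lemma 7 and dominated convergence, $\int_{U_\ell}h\,d\mu\to0$.

To prove (L), write $G_D=\int_0^\infty P_s^D\,ds$. Use $P_s^Dh\le h$ for $s\le t$, and (3.1) for later times. Since $g=h$ on $U_\ell$, this gives
$$m_\ell\le t+C_t\lambda(D)^{-1}\int_{U_\ell}h^2\,d\mu.$$
Let $\ell\to\infty$ and then $t\to0$.

To prove (B), fix $A$ and put $t=1/(2A)$, $\Lambda=A\ell$ and $U=U_\ell$. For large $\ell$, (3.1) gives
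$$P_t^Ug\le C_t\,g\,e^{-\ell}\int_Uh\,d\mu\le e^{-\ell}g\quad\text{on }U.$$
Hence $P_s^Ug\le e^{-j\ell}g$ for $s\ge jt$ and $j=0,1,2,\dots$. Define
$$f=g+\Lambda\int_0^\infty e^{\Lambda s}P_s^Ug\,ds.$$
Since $e^{\Lambda t}=e^{\ell/2}$, for large $\ell$ we have
$$1\le\frac fg\le1+(e^{\ell/2}-1)\sum_{j\ge0}e^{-j\ell/2}=1+e^{\ell/2}\le e^\ell.$$
Also $g$ is harmonic in $U$. So, in the sense of distributions,
$$(\Delta+\Lambda)f=\Lambda g+\Lambda\int_0^\infty\partial_s\big(e^{\Lambda s}P_s^Ug\big)\,ds=0.$$
By elliptic regularity $f$ is smooth. This proves (B).

### (B) implies (N)

Let $f$ be as in (B). Itô's formula and Fatou's lemma give $P_t^{U_\ell}f\le e^{-A\ell t}f$. Schur's test and the bounds $g\le f\le e^\ell g$ then give
$$\lambda(U_\ell)\ge A\ell,\qquad P_t^{U_\ell}h\le e^{-(At-1)\ell}h\tag{3.2}$$
for every $A$ and all $\ell\ge\ell(A)$. The first inequality and Lemma 6 give (N).

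### (E) and (B) imply IU

Fix $t\in(0,1]$. Constants may now depend on $t$. By (3.2) with $A$ large, together with (b),
$$P_t^{U_\ell}1\le Ce^{-3\ell},\qquad P_t^{U_\ell}h\le Ce^{-16\ell}h\qquad\text{for all }\ell\ge0.\tag{3.3}$$
Bounded values of $\ell$ are absorbed into $C$, and the left sides are taken to be zero outside $U_\ell$.

Split paths according to whether they stay in $U_\ell$ up to time $t$. By (2.5), every bounded $\phi\ge0$ satisfies
$$P_t^D\phi\le P_t^{U_\ell}\phi+\|\phi\|_\infty\,e^\ell h\quad\text{on }D.\tag{3.4}$$

*Step 1: a weak kernel bound.* Given $x$, apply (3.4) with $\phi=1$ and $e^{-\ell}=h(x)^{1/4}$. This gives $P_t^D1(x)\le Ch(x)^{3/4}$. By (2.2) and Lemma 7,
$$p_D(2t,x,x)=\int_Dp_D(t,x,y)^2\,d\mu(y)\le\frac{C\,P_t^D1(x)}{V(x,\sqrt t)}\le Ch(x)^{1/2}.$$
The Cauchy–Schwarz inequality yields
$$p_D(2t,x,y)\le Ch(x)^{1/4}h(y)^{1/4}.\tag{3.5}$$

*Step 2: improving the exponent.* For integers $k\ge0$ let $\phi_k=h^{1/4}\mathbf 1_{\{e^{-k-1}<h\le e^{-k}\}}$. Then $\phi_k\le e^{k+1}h$ and $\phi_k\le e^{-k/4}$. Apply (3.3) and (3.4) with $\ell=k/8$:
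$$P_t^D\phi_k\le\big(Ce^{k+1}e^{-2k}+e^{-k/8}\big)h.$$
Summing over $k$ gives $P_t^D(h^{1/4})\le Ch$. Together with (3.5), this yields
$$p_D(4t,x,y)\le C\,P_t^D(h^{1/4})(x)\,P_t^D(h^{1/4})(y)\le Ch(x)h(y).\tag{3.6}$$

*Step 3: conclusion.* By (E) the spectrum is discrete, so there is a positive ground state $\varphi$. If $\lambda(D)$ were $0$, then $p_D(s,x,y)$ would tend to a positive limit as $s\to\infty$, and $D$ would have no Green function. So $\lambda(D)>0$.

Since $\varphi$ is superharmonic, the probability in (2.7) is at most $\varphi(x)/\min_{B_0}\varphi$. Hence $h\le C\varphi$. Now (3.6) gives the upper bound in the definition of IU for small times, and the semigroup property extends it to all times. The upper bound for all times implies the lower bound [DS, Theorem 3.2]. ∎

## 4. Proofs of Theorem 2 and Corollary 3

**Lemma 8.** *Let $0\le\alpha<\beta<\infty$ and $0<q<1$. Put $S=\{\alpha\le g\le\beta\}$ and $\Sigma=\{q\alpha<g<\beta/q\}$. Then*
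$$G_D\mathbf 1_S\le(1-q)^{-2}\,\theta(\Sigma)\,\min(1,g/\alpha),$$
*where the minimum is $1$ if $\alpha=0$.*

*Proof.* We may assume $\theta(\Sigma)<\infty$. Start $X$ in $S$ and kill it at time $\tau_D$. By (2.4), with probability at least $1-q$ it does not leave $\Sigma$ through $\{g=\beta/q\}$. In that case, at time $\tau_\Sigma$ it is either killed or at a point where $g=q\alpha>0$. From such a point, (2.4) shows that it never returns to $S$ with probability at least $1-q$.

So each passage from $S$ to the exit from $\Sigma$ is the last one with probability at least $(1-q)^2$, whatever its starting point. Each passage has expected duration at most $\theta(\Sigma)$. By the strong Markov property, the expected total time spent in $S$ is at most
$$\theta(\Sigma)\sum_{i\ge0}\big(1-(1-q)^2\big)^i=(1-q)^{-2}\theta(\Sigma).$$
From an arbitrary point $x$, the set $S$ is reached with probability at most $\min(1,g(x)/\alpha)$, again by (2.4). ∎

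**Proof of Theorem 2.** By Theorem 1, it suffices to show that (S) and (N) imply (B). Let $q=2^{-1/4}$ and
$$S_k=\{q^{k+1}\le g<q^k\},\qquad\Sigma_k=\{q^{k+2}<g<q^{k-1}\},\qquad a_k=\theta(\Sigma_k).$$
For $q^{k+3}\le t\le q^{k+2}$ we have $\Sigma_k\subset\{t<g<2t\}$. So (S), (N) and Lemma 6 give, for some $k_0$,
$$\sum_{k\ge k_0}a_k<\infty,\qquad ka_k\to0.\tag{4.1}$$
Put $C_1=q^{-1}(1-q)^{-2}$. Lemma 8 with $\alpha=q^{k+1}$ and $\beta=q^k$ gives
$$G_D(g\mathbf 1_{S_k})\le C_1a_k\min(1,q^{k-j})\,g\quad\text{on }S_j.\tag{4.2}$$

Fix $A$, and put $\Lambda=A\ell$ and $b_k=6C_1\Lambda a_k$. Let $k_\ell$ be the largest integer with $q^{k_\ell}\ge e^{-\ell}$. Then $U_\ell\subset\bigcup_{k\ge k_\ell}S_k$, and $k_\ell\asymp\ell$ for large $\ell$. By (4.1), for all large $\ell$,
$$1+b_k\le q^{-1/2}\quad(k\ge k_\ell),\qquad\sum_{k\ge k_\ell}b_k\le\ell/2.$$
Define $c_{k_\ell-1}=1$ and $c_j=\prod_{k=k_\ell}^j(1+b_k)$. Then $1\le c_j\le e^{\ell/2}$. Since $c_k\le2c_{k-1}$ and $b_kc_{k-1}=c_k-c_{k-1}$, we have
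$$\sum_{k=k_\ell}^jb_kc_k\le2c_j.$$
Since $c_k\le q^{-(k-j)/2}c_j$ for $k>j$, we also have
$$\sum_{k>j}b_kc_kq^{k-j}\le(q^{-1/2}-1)\,c_j\sum_{i\ge1}q^{i/2}=c_j.$$

Let $\Phi=c_jg$ on $S_j\cap U_\ell$, and let $\mathcal T\phi=\Lambda G_D(\phi\mathbf 1_{U_\ell})$. By (4.2) and the last two estimates, on $S_j\cap U_\ell$,
$$\mathcal T\Phi\le\frac g6\sum_{k\ge k_\ell}b_kc_k\min(1,q^{k-j})\le\frac\Phi2.$$
As $g\le\Phi$, the function $f=\sum_{i\ge0}\mathcal T^ig$ satisfies, for large $\ell$,
$$g\le f\le2\Phi\le2e^{\ell/2}g\le e^\ell g\quad\text{on }U_\ell.$$
Moreover $f=g+\mathcal Tf$. So $f$ is a distributional, hence smooth, solution of $\Delta f+\Lambda f=0$ in $U_\ell$. This is (B). ∎

**Proof of Corollary 3.** Let $U\subset D$ be open. By (2.2), (2.3) and the hypotheses, $P_t^U1\le C\mu(U)/t$ for $t\le1$. By (2.1) and Lemma 6, it follows that $w(U)^2\le C\mu(U)$ whenever $\mu(U)$ is small.

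Since $\mu(D)<\infty$, this gives (E). For small $\tau$, it also gives, by Fubini's theorem,
$$\int_0^\tau w(\{t<g<2t\})^2\,\frac{dt}t\le C\int_0^\tau\mu(\{t<g<2t\})\,\frac{dt}t\le C\mu(D)\log2.$$
So (S) holds and Theorem 2 applies. ∎

## 5. Proof of Theorem 4

We use the following result.

**Theorem** ([FNV, Theorem 3.1]). *Let $(\Omega,\omega)$ be a $\sigma$-finite measure space. Let $k:\Omega\times\Omega\to(0,\infty]$ be measurable and symmetric, and suppose that $1/k$ satisfies the quasi-triangle inequality with constant $\kappa$. Let $T\phi=\int k(\cdot,y)\phi(y)\,d\omega(y)$. If $\|T\|<1$ on $L^2(\omega)$, then*
$$\sum_{j\ge0}T^j1\le e^{C\,T1},\qquad C=C(\kappa,\|T\|).$$

By Theorem 1, it suffices to show that (Q), (N) and (L) imply (B). Let $\ell$ be large and put $U=U_\ell$, which we may assume is nonempty. Let $\nu_\ell>0$ be the norm on $L^2(U,\mu)$ of the integral operator with kernel $G_D$. Apply Schur's test, then Lemma 8 with $\alpha=0$, $\beta=e^{-\ell}$ and $q=1/e$, and then (N):
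$$\nu_\ell\le\|G_D\mathbf 1_U\|_\infty\le C\theta(U_{\ell-1})=o(1/\ell).$$
Put $\Lambda_*=1/(2\nu_\ell)$, so that $\Lambda_*/\ell\to\infty$.

Take $\Omega=U$, $k(x,y)=G_D(x,y)/(g(x)g(y))$ and $d\omega=\Lambda_*g^2\,d\mu$. Since $g=h$ on $U$, condition (Q) is the required quasi-triangle inequality. We have
$$T\phi=\Lambda_*g^{-1}G_D(g\phi\mathbf 1_U).$$
Hence $\|T\|=1/2$ and $T1\le\Lambda_*m_\ell$. So $u=\sum_jT^j1$ satisfies $1\le u\le e^{C\Lambda_*m_\ell}$, with $C$ independent of $\ell$.

The function $f_*=gu$ satisfies $f_*=g+\Lambda_*G_D(f_*\mathbf 1_U)$. It is therefore a smooth solution of $\Delta f_*+\Lambda_*f_*=0$ in $U$.

Given $A$, put $s=A\ell/\Lambda_*$, which is at most $1$ for large $\ell$. Let $f=f_*^sg^{1-s}=gu^s$. Since $\Delta g=0$ in $U$,
$$\frac{\Delta f}f=s\,\frac{\Delta f_*}{f_*}-s(1-s)|\nabla\log u|^2\le-A\ell.$$
By (L), $g\le f\le e^{CA\ell m_\ell}g\le e^\ell g$ for large $\ell$. This is (B). ∎

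## 6. Proof of Theorem 5

Let $F$ map the unit disc $\mathbb D$ conformally onto $D$, with $F(0)=o$. Write $s_z=1-|z|^2$. Then
$$G_D(F(z),F(\xi))=\frac1{4\pi}\log\Big(1+\frac{s_zs_\xi}{|z-\xi|^2}\Big),\qquad h(F(z))\asymp s_z\asymp e^{-\rho(o,F(z))}.$$
Thus $U_\ell=F(\{|z|>r_\ell\})=\{\rho(o,\cdot)>R_\ell\}$ for some $r_\ell\in(0,1)$ and $R_\ell=\ell+O(1)$. By Koebe's theorem, $\delta(F(z))\asymp s_z|F'(z)|$.

*Step 1: (Q) holds.* Put $\Psi(r,p)=p/\log(1+p/r^2)$, with $\Psi(0,p)=0$. Then
$$d_*(F(x),F(y))\asymp\Psi(|x-y|,s_xs_y).$$
The function $\Psi$ is nondecreasing in each variable. It satisfies $\Psi(r,p)\ge r^2$ and $\Psi(ar,a^2p)=a^2\Psi(r,p)$.

Let $x,y,z\in\mathbb D$. By symmetry we may assume $r:=|x-z|\ge|y-z|$. Then $|x-y|\le2r$ and $s_x,s_y\le s_z+2r$. If $s_z\ge r$, then
$$\Psi(|x-y|,s_xs_y)\le\Psi(2r,4s_xs_z)=4\Psi(r,s_xs_z).$$
If $s_z<r$, then
$$\Psi(|x-y|,s_xs_y)\le\Psi(3r,9r^2)=9r^2/\log2\le13\,\Psi(r,s_xs_z).$$
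This proves (Q).

*Step 2: (N) implies (E), and (N) is equivalent to (H1).* The set $D\setminus U_\ell$ is compact. So $D\setminus\overline B(o,R)\subset U_\ell$ for large $R$, and (N) implies (E).

Ancona's Hardy inequality [An] states that $\int\phi^2\delta^{-2}\le16\int|\nabla\phi|^2$ for $\phi\in C_0^\infty(D)$. It gives $1/\lambda(U_\ell)\le16\sup_{U_\ell}\delta^2$. So (H1) implies (N), by Lemma 6.

Conversely, by the Schwarz–Pick lemma, the disc $B(x,\delta(x)/2)$ lies within hyperbolic distance $\log3$ of $x$. For large $\rho(o,x)$ it therefore lies in $U_\ell$ with $\ell=\rho(o,x)-C$. The mean exit time from the centre of this disc is $\delta(x)^2/16$, so $\delta(x)^2\le16\,\theta(U_\ell)$. Hence (N) implies (H1).

*Step 3: (H2) in the disc.* For $|\zeta|=1$, the map $W=(\zeta+z)/(\zeta-z)$ sends $\mathbb D$ to the right half-plane and the radius $[0,\zeta)$ to $[1,\infty)$. For the ray $\gamma=F([0,\zeta))$ we obtain
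$$\cosh\rho(F(z),\gamma)=\min_{a\ge1}\frac{|W|^2+a^2}{2a\operatorname{Re}W}\asymp\frac{|W+1|}{\operatorname{Re}W}=\frac{2|\zeta-z|}{s_z}.$$
So (H2) is equivalent to $J_\ell\to0$, where
$$J_\ell=\sup_{|\zeta|=1}\int_{r_\ell<|z|<1}\frac{s_z^2}{|\zeta-z|^2}|F'(z)|^2\,d\mu(z).$$

*Step 4: under (H1), condition (L) is equivalent to (H2).* A change of variables gives
$$m_\ell\asymp\sup_{r_\ell<|\xi|<1}\int_{r_\ell<|z|<1}\frac{s_z}{s_\xi}\log\Big(1+\frac{s_zs_\xi}{|z-\xi|^2}\Big)|F'(z)|^2\,d\mu(z).$$
Letting $\xi\to\zeta$ and using Fatou's lemma, we get $J_\ell\le Cm_\ell$.

For the converse, fix $\xi$ and put $\zeta=\xi/|\xi|$ and $B_\xi=B(\xi,(1-|\xi|)/2)$. Outside $B_\xi$ we have $|\zeta-z|\le3|\xi-z|$. Since $\log(1+a)\le a$, that region contributes at most $9J_\ell$ to the integral.

On $B_\xi$ we have $s_z\asymp s_\xi$ and $|F'(z)|\le C\delta(F(z))/s_\xi$. The integral of the logarithm over $B_\xi$ is at most $Cs_\xi^2$. Therefore
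$$m_\ell\le C\Big(J_\ell+\sup_{U_\ell}\delta^2\Big),$$
and the last term tends to $0$ under (H1).

Theorem 5 now follows from Theorem 4. ∎

## 7. Two examples

We use the fact that the hyperbolic density is at most $2/\delta$.

**Example 1: Theorem 2 is strictly stronger than the criteria of [Ai, ABM].** For $j\ge1$ let $r_j=4^{-j}$, $L_j=16^j/j$ and $\varepsilon_j=e^{-L_j}$. Put
$$Q_0=(0,1)\times(-1,0),\qquad Q_j=(r_j,2r_j)\times(0,r_j),\qquad I_j=\big(\tfrac32r_j-\varepsilon_j,\tfrac32r_j+\varepsilon_j\big)\times\{0\}.$$
The domain $D=Q_0\cup\bigcup_{j\ge1}(Q_j\cup I_j)$ is bounded and simply connected. Let $o$ be the centre of $Q_0$.

Join $o$ by a segment to $(\frac32r_j,-\frac32r_j)$, and continue vertically to the centre of $Q_j$. This path has hyperbolic length at most $CL_j$. Any $x\in Q_j\cup I_j$ is within hyperbolic distance $C\log(2/\delta(x))$ of that centre. To see this, first move vertically into $Q_j$ by $\delta(x)/2$ if $\operatorname{dist}(x,I_j)<\delta(x)/2$, and then follow a segment. Hence
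$$\rho(o,x)\le C\big(L_j+\log(2/\delta(x))\big)\quad\text{on }Q_j\cup I_j.$$
The same bound holds on $Q_0$ without the term $L_j$.

On $Q_j\cup I_j$ we have $\delta^2L_j\le r_j^2L_j=1/j$. It follows that $\delta(x)^2\rho(o,x)\to0$ as $\delta(x)\to0$. Since $D$ is bounded, this is (H1). So $D$ satisfies (N). It satisfies (E) and (S) by the proof of Corollary 3, and therefore it is IU by Theorem 2.

On the other hand, Koebe's distortion theorem gives $|F'(z)|\ge cs_z$, and hence $h\le C\delta^{1/2}$. So for large $j$ we have $g\le C\varepsilon_j^{1/2}$ on $I_j$, and by (2.6) also on $Q_j$. Thus $Q_j\subset U_{L_j/3}$ for large $j$. Since $w(Q_j)\asymp r_j$ and $L_{j-1}\le L_j/8$, for every $\tau>0$ there is $j_0$ with
$$\int_0^\tau w(\{g<t\})^2\,\frac{dt}t\ge c\sum_{j\ge j_0}r_j^2(L_j-L_{j-1})\ge c'\sum_{j\ge j_0}\frac1j=\infty.$$
So (I) fails.

**Example 2: (E) and (N) alone do not imply IU.** Let $D=\{(x,y):x>2,\ |y|<b(x)\}$ with $b(x)=1/(x\log x)$, and let $o=(3,0)$. At the point $(x,y)$ we have
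$$\delta\le b(x),\qquad\rho(o,\cdot)\le C\big(x^2\log x+\log(2/\delta)\big).$$
So (H1) holds, and hence so do (N) and (E).

By symmetry, $[3,\infty)\times\{0\}$ is a geodesic ray. The set $\{x>3,\ |y|<b(x)/2\}$ lies within bounded hyperbolic distance of this ray and has infinite area. So (H2) fails, and $D$ is not IU. Thus (S) cannot be omitted from Theorem 2, nor finite area from Corollary 3.
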